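\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cru}{\operatorname{cr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\oS}{\overline S}

\title{The optimal drawings of $K_{m,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The crossing number of $K_{m,n}$ is now known to equal Zarankiewicz's number. Hern\'andez-V\'elez, Medina and Salazar described the drawings that attain it when $m=5$ and $n$ is even. We characterize these drawings for all $m\ge3$ and $n\ge2$. Call a triple of degree-$n$ vertices \emph{balanced} if the rotations of the degree-$m$ vertices are divided as evenly as possible between its two cyclic orders. A drawing is optimal if and only if there is a list of $2\floor{m/2}\floor{(m-1)/2}$ balanced triples such that, for any two degree-$m$ vertices, the number of crossings between their stars is half the number of listed triples that they order in the same way. For $m=5$ and every $n$, odd or even, we determine exactly which multisets of rotations occur in optimal drawings. We also prove that all optimal drawings of $K_{m,n}$ have a pair of antipodal degree-$m$ vertices if and only if $n=2$, or $m\le4$, or $m\in\{5,6\}$ and $n\equiv2\pmod 4$.
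\end{abstract}

\maketitle

\section{Introduction.}

The \emph{crossing number} $\cru(G)$ of a graph $G$ is the least number of edge crossings with which $G$ can be drawn in the plane. A drawing with that many crossings is \emph{optimal}. In an optimal drawing adjacent edges do not cross and no two edges cross twice. Drawings with these two properties are called \emph{good}, and they are the only ones we consider.

Tur\'an's brick factory problem asks for $\cru(K_{m,n})$. Zarankiewicz~\cite{zar} drew $K_{m,n}$ with
\[
Z(m,n):=\Bigl\lfloor\frac m2\Bigr\rfloor\Bigl\lfloor\frac{m-1}2\Bigr\rfloor\Bigl\lfloor\frac n2\Bigr\rfloor\Bigl\lfloor\frac{n-1}2\Bigr\rfloor
\]
crossings, but his proof that this is best possible had a gap (see~\cite{guy}). Kleitman~\cite{kleitman} settled the cases with $\min\{m,n\}\le6$, and Woodall~\cite{woodall} those of $K_{7,7}$ and $K_{7,9}$. For the later asymptotic bounds we refer to Balogh et al.~\cite{balogh}. In a manuscript dated September 2026, OpenAI~\cite{oai} proved that $\cru(K_{m,n})=Z(m,n)$ for all $m$ and $n$. Schaefer and \v{S}tefankovi\v{c}~\cite{ss} then extended this to the independent odd crossing number.

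These results do not tell us which drawings are optimal, and there are many besides Zarankiewicz's. For instance, every generic geodesic drawing on the sphere in which both vertex classes are centrally symmetric is optimal (see~\cite{balogh}, and also~\cite{bmw,mohar}).

The closest earlier work, and the only classification we know of beyond the elementary cases, is due to Hern\'andez-V\'elez, Medina and Salazar~\cite{hms}. Following them, we call the $m$ vertices of degree $n$ \emph{black} and the other $n$ vertices \emph{white}. Two white vertices are \emph{antipodal} if no edge at one crosses an edge at the other, and a drawing with no such pair is \emph{antipodal-free}. The main theorem of~\cite{hms} concerns $m=5$ and even $n$. It states that an antipodal-free optimal drawing exists only if $4\mid n$, and that it then has the same rotations as a member of an explicit family $D_{r,s}$. It follows that every optimal drawing of $K_{5,n}$ with $n$ even splits into some $D_{r,s}$ and a number of antipodal pairs.

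We remove the restrictions on $m$ and $n$. Theorem~\ref{thm:main} characterizes the optimal drawings of $K_{m,n}$ in terms of the way in which the white vertices order triples of black vertices. Theorem~\ref{thm:five} lists the optimal drawings of $K_{5,n}$ up to isomorphism, for every $n$. This is new for odd $n$; for even $n$ it also tells which antipodal pairs can be added to $D_{r,s}$. Theorem~\ref{thm:anti} finds all pairs $(m,n)$ for which antipodal vertices are unavoidable. We note that Theorem~\ref{thm:main} characterizes drawings. For $m\ge6$ we do not determine which abstract multisets of rotations come from an optimal drawing.

Our starting point is the proof in~\cite{oai}, which reduces the lower bound to an inequality on intersections of subspaces. There are two new steps. First, equality in that inequality forces certain projections to commute, and this yields a family of bisections of the white vertices. Second, each of these bisections is cut out by a triple of black vertices.

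Section~\ref{sec:rot} fixes the terminology and Section~\ref{sec:geo} constructs optimal drawings. The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:forms} recalls the tools of~\cite{oai}, and Section~\ref{sec:eq} treats equality in the subspace inequality. In Sections~\ref{sec:split} and~\ref{sec:order} we derive the structure of an optimal drawing. The three theorems are proved in Sections~\ref{sec:pf1}, \ref{sec:pf2} and~\ref{sec:pf3}.

\section{Rotations and balanced triples.}\label{sec:rot}

Throughout, $m\ge3$, $n\ge2$, and
\[
p:=\floor{m/2},\qquad q:=\floor{(m-1)/2},\qquad d:=pq.
\]
Thus $p+q=m-1$. The black vertices are $0,1,\dots,m-1$. The letters $i,j,k,u,v$ denote black vertices, and $a,b$ denote white ones. For $a\ne b$, let $\cru_D(a,b)$ be the number of crossings of a drawing $D$ between an edge at $a$ and an edge at $b$. These numbers add up to $\cru(D)$.

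The \emph{rotation} of a vertex is the counterclockwise cyclic order in which its edges reach it, regarded as a cyclic order of its neighbours. An \emph{interval} of a rotation is a set of consecutive elements; a proper interval inherits a linear order. As in~\cite{hms}, two drawings are \emph{isomorphic} if, after relabelling the black vertices, their white vertices have the same multiset of rotations.

A \emph{triple} is a set of three black vertices. Two white vertices \emph{agree} on a triple $T$ if their rotations induce the same cyclic order on $T$. So $T$ divides the white vertices into two \emph{classes}. A set $S$ of white vertices is \emph{balanced} if $|S|$ is $\floor{n/2}$ or $\ceil{n/2}$, and we write $\oS$ for its complement. A triple is \emph{balanced} if its classes are. We shall use the elementary inequality
\begin{equation}\label{eq:bal}
\binom{|S|}2+\binom{|\oS|}2\ \ge\ \frac{Z(m,n)}d,
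\end{equation}
in which equality holds exactly when $S$ is balanced.

If $m$ is even and $D$ is optimal, then $D-u$ is optimal for every black vertex $u$. Indeed, $\sum_u\cru(D-u)=(m-2)Z(m,n)=mZ(m-1,n)$.

\section{Two families of optimal drawings.}\label{sec:geo}

Put each black vertex $i$ at a point $P_i$ of the unit sphere, put the white vertices in generic positions, and draw the edges as shortest arcs. The result is a good drawing. If $i\neq k$ and $P_k\ne-P_i$, the \emph{wall} of the ordered pair $(i,k)$ is the shortest arc from $P_k$ to $-P_i$.

\begin{proposition}\label{pro:walls}
Suppose that the walls fit together to form $d$ great circles, counted with multiplicity. Then $\cru_D(a,b)$ is the number of these circles that do not separate $a$ from $b$. In particular, $D$ is optimal if and only if each circle divides the white vertices into balanced sets.
\end{proposition}

\begin{proof}
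The edges $ia$ and $kb$ cross exactly when $\alpha a+\alpha'P_i=\gamma b+\gamma'P_k$ for some positive coefficients. This is impossible if $P_k=-P_i$. Otherwise it says that the arc from $a$ to $-b$ crosses the wall of $(i,k)$. That arc crosses a great circle once if $a$ and $b$ are on the same side of the circle, and otherwise not at all. The last assertion follows from~\eqref{eq:bal}.
\end{proof}

For $m=5$, put $3$ and $4$ at the poles and space $0,1,2$ equally on the equator. We call the resulting drawings \emph{bipyramid drawings}.

\begin{proposition}\label{pro:bip}
Every multiset of cyclic orders of $\{0,1,2,3,4\}$ in which $3$ and $4$ are never adjacent is the rotation multiset of a bipyramid drawing. In a bipyramid drawing, $\cru_D(a,b)$ is the number of triples among $012$, $034$, $134$, $234$ on which $a$ and $b$ agree.
\end{proposition}

\begin{proof}
The six walls among $0,1,2$ form the equator. For $j\in\{0,1,2\}$, the four walls between $j$ and the poles form the great circle through $j,3,4$. The side of the equator on which $a$ lies determines its cyclic order on $012$, and the side of the $j$th circle determines its cyclic order on $j34$. So Proposition~\ref{pro:walls} gives the formula, and the twelve regions cut out by the four circles have distinct rotations. The great circle through $a$ and the poles does not have $0,1,2$ all on one side, so $3$ and $4$ are not adjacent at $a$. There are exactly twelve cyclic orders with this property.
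\end{proof}

\begin{proposition}\label{pro:free}
Let $n\ge3$. If $m\ge7$, or if $m\in\{5,6\}$ and $n\not\equiv2\pmod4$, then $K_{m,n}$ has an antipodal-free optimal drawing.
\end{proposition}

\begin{proof}
Let $\ell=\ceil{m/2}$. Put the black vertices at points $\pm Q_1,\dots,\pm Q_\ell$, omitting $-Q_\ell$ if $m$ is odd. The walls between $\pm Q_s$ and $\pm Q_t$ cover the great circle $Q_sQ_t$ twice, or once if one of the four points is omitted. These multiplicities add up to $d$. By Proposition~\ref{pro:walls}, it suffices to place the white vertices so that each circle $Q_sQ_t$ divides them into balanced sets and no two of them are separated by all these circles.

For $\ell=3$, let the circles lie in the coordinate planes. Distribute the white vertices cyclically among the octants $({+}{+}{+})$, $({+}{-}{-})$, $({-}{+}{-})$, $({-}{-}{+})$. This works whenever $n\not\equiv2\pmod4$.

For $\ell=4$, identify $\RR^3$ with the vectors of $\RR^4$ whose coordinates add up to zero. Let $Q_1,\dots,Q_4$ be the normalized projections of the standard basis vectors. Each of the six circles is given by the equality of two coordinates, so the regions correspond to the orderings of the coordinates. Consider the two lists
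\[
1234,\ 2143,\ 3421,\ 4312\qquad\text{and}\qquad 1324,\ 1423,\ 2143,\ 2341,\ 3421,\ 4312 .
\]
In each list, any two symbols occur in either order equally often. No ordering in their union is the reverse of another. Every even $n\ge4$ is a sum of fours and sixes, so copies of these lists give the required placement. For odd $n$, delete one vertex from the placement for $n+1$.

For $\ell>4$, keep these white vertices and put $Q_5,\dots,Q_\ell$ on the circle $Q_1Q_2$, very close to $Q_1$. Each new circle then divides the white vertices exactly as an old one does.
\end{proof}

\section{Main results: the optimal drawings of $K_{m,n}$.}\label{sec:main}

\begin{theorem}\label{thm:main}
A drawing $D$ of $K_{m,n}$ is optimal if and only if there are balanced triples $T_1,\dots,T_{2d}$, not necessarily distinct, such that
\[
\cru_D(a,b)=\tfrac12\,\bigl|\{t: a\text{ and }b\text{ agree on }T_t\}\bigr|
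\]
for all distinct white vertices $a,b$. If $m$ is odd, the list can be chosen to consist of $d$ triples, each written twice.
\end{theorem}

In particular, in an optimal drawing two white vertices are antipodal exactly when their rotations are reverse to each other. Also $\cru_D(a,b)\le d$, with equality if the rotations of $a$ and $b$ are equal. Proposition~\ref{pro:carousel} gives, for odd $m$, a closed formula for $\cru_D(a,b)$ in terms of the two rotations.

\begin{theorem}\label{thm:five}
A multiset of $n$ cyclic orders of five black vertices is the rotation multiset of an optimal drawing of $K_{5,n}$ if and only if there are two black vertices such that
\begin{enumerate}
\item[(i)] they are adjacent in none of the cyclic orders; and
\item[(ii)] the three triples that contain both of them, and the triple that contains neither, are balanced.
\end{enumerate}
In an optimal drawing, every pair that satisfies {\rm(i)} also satisfies {\rm(ii)}. Every optimal drawing of $K_{5,n}$ is isomorphic to a bipyramid drawing.
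\end{theorem}

\begin{theorem}\label{thm:anti}
All optimal drawings of $K_{m,n}$ have antipodal white vertices if and only if $n=2$, or $m\le4$, or $m\in\{5,6\}$ and $n\equiv2\pmod4$.
\end{theorem}

Before turning to the proofs, we write Theorem~\ref{thm:five} in coordinates. Let $\{3,4\}$ be the pair in (i). With $j$ taken modulo $3$, the available rotations are
\[
\rho_j^+=(3,\,j,\,4,\,j+1,\,j+2),\qquad \rho_j^-=(3,\,j,\,4,\,j+2,\,j+1),
\]
and their reverses. The \emph{net multiplicity} of a rotation is the number of white vertices that have it minus the number that have its reverse. Let $\mu_j^\pm$ be the net multiplicity of $\rho_j^\pm$, and let $\mu^\pm=(\mu_0^\pm,\mu_1^\pm,\mu_2^\pm)$.

\begin{corollary}\label{cor:five}
For even $n$, condition {\rm(ii)} says that $\mu^-=-\mu^+$ and $\sum_j\mu_j^+=0$. For odd $n$, it says that $\sum_j(\mu_j^+-\mu_j^-)=\pm1$ and
\[
\pm(\mu^++\mu^-)\in\{(1,0,0),(0,1,0),(0,0,1),(1,1,1)\}.
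\]
An optimal drawing is antipodal-free if and only if $n=\sum_j(|\mu_j^+|+|\mu_j^-|)$. If this happens and $n$ is even, then $4\mid n$.
\end{corollary}

\begin{proof}
Put $\sigma=\mu^++\mu^-$. Up to sign, the classes of $j34$ differ in size by $\sigma_j-\sigma_{j+1}-\sigma_{j+2}$, and those of $012$ by $\sum_j(\mu_j^+-\mu_j^-)$. Setting these four numbers equal to $0$, or to $\pm1$, gives the two descriptions. The drawing is antipodal-free exactly when no rotation occurs together with its reverse. For even $n$ this gives $n=2\sum_j|\mu_j^+|$, and the last sum is even.
\end{proof}

The antipodal-free solutions for even $n$ have $\mu^+=\pm(r,s,-r-s)$ up to order, and they are the drawings $D_{r,s}$ of~\cite{hms}. The odd case is not a consequence of the even one. For example, $\mu^+=(2,0,0)$ and $\mu^-=(-1,1,1)$ define an antipodal-free optimal drawing of $K_{5,5}$ in which only the pair $\{3,4\}$ satisfies (i). Adding or deleting a white vertex can change only one coordinate of $\sigma=(1,1,1)$, and so never produces an optimal drawing.

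\section{The bilinear forms of a drawing.}\label{sec:forms}

From now on $D$ is an optimal drawing of $K_{m,n}$. The material in this section comes from~\cite[Sections 3 and 4]{oai}, and the use of signed crossings goes back to Tutte~\cite{tutte}. We use the variant of the forms found in~\cite{ss}, which works for both parities of $m$.

At each vertex $w$, choose a starting point of the rotation. This gives a linear order $<_w$ on the neighbours of $w$. Let $\omega_w(s,t)$ be $1$, $0$ or $-1$ according as $s<_wt$, $s=t$ or $t<_ws$. Direct the edges from black to white, and put
\[
J(ia,ka)=\tfrac12\omega_a(i,k),\qquad J(ia,ib)=\tfrac12\omega_i(a,b).
\]
For $i\ne k$ and $a\ne b$, let $J(ia,kb)$ be $0$ if the two edges do not cross, $1$ if $kb$ crosses $ia$ from right to left, and $-1$ otherwise. Thus $J$ is antisymmetric. A matrix is \emph{additive} if its entries have the form $\xi_s+\eta_t$.

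\begin{lemma}[{\cite[Section 3]{oai}}]\label{lem:add}
For any choice of starting points, the following equivalent statements hold.
\begin{enumerate}
\item[(a)] For all $a,a',b,b'$, the matrix
$(i,k)\mapsto J(ia,kb)-J(ia',kb)-J(ia,kb')+J(ia',kb')$ is additive.
\item[(b)] If the rows and columns of an $m\times m$ matrix $\theta$ add up to zero, then the matrix $(a,b)\mapsto\sum_{i,k}\theta(i,k)J(ia,kb)$ is additive.
\end{enumerate}
\end{lemma}

Both statements express that two $4$-cycles have algebraic intersection number zero. For a triple $T=\{i,j,k\}$, part (b) shows that the symmetric matrix
\begin{align*}
\Gamma(a,b):={}&J(ia,jb)+J(ja,kb)+J(ka,ib)\\
&-J(ja,ib)-J(ka,jb)-J(ia,kb)
\end{align*}
is additive. Its diagonal entry $\Gamma(a,a)=\pm1$ records the cyclic order of $T$ at $a$, and
\begin{equation}\label{eq:Gamma}
\Gamma(a,b)=\tfrac12\bigl(\Gamma(a,a)+\Gamma(b,b)\bigr).
\end{equation}
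So if no edge from $T$ to $a$ crosses an edge from $T$ to $b$, then $a$ and $b$ disagree on $T$.

Fix distinct reals $x_0,\dots,x_{m-1}$. For a polynomial $f(x,x')$ we write $f(i,k)$ for $f(x_i,x_k)$. \emph{Row $i$} of $f$ is the polynomial $f(x_i,x')$, and \emph{column $k$} is $f(x,x_k)$.

\begin{lemma}\label{lem:chain}
Let $f$ have degree less than $p'$ in $x$ and less than $q'$ in $x'$. Suppose that a set of at least $p'+q'+1$ black vertices is partitioned into two linearly ordered chains, and that $f(i,k)=0$ whenever $i$ precedes $k$ in a chain. Then $f=0$.
\end{lemma}

\begin{proof}
We use induction on $p'+q'$. By symmetry assume $q'\le p'$; the case $q'=0$ is trivial. One chain has more than $q'$ elements. If $i$ is its first element, then row $i$ has $q'$ roots and so vanishes. Divide $f$ by $x-x_i$ and delete $i$.
\end{proof}

Let $W$ be the $d$-dimensional space of real polynomials of degree less than $p$ in $x$ and less than $q$ in $x'$. Put $w_i=\prod_{k\ne i}(x_i-x_k)^{-1}$ and $\kappa_{ik}=w_iw_k(x_i-x_k)$. For $f,g\in W$ define
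\[
\theta_{f,g}(i,k)=\kappa_{ik}f(i,k)g(k,i),\qquad
\beta_{ab}(f,g)=\sum_{i,k}\theta_{f,g}(i,k)J(ia,kb).
\]
By Lagrange interpolation, $\sum_iw_i\varphi(x_i)=0$ whenever $\deg\varphi\le m-2$. So the rows and columns of $\theta_{f,g}$ add up to zero. Lemma~\ref{lem:add} and the antisymmetry of $J$ give
\begin{equation}\label{eq:beta}
\beta_{ab}+\beta_{a'b'}=\beta_{ab'}+\beta_{a'b},\qquad \beta_{ab}(f,g)=\beta_{ba}(g,f).
\end{equation}
The diagonal of $\theta_{f,g}$ is zero. Hence, for $a\ne b$, the form $\beta_{ab}$ is a sum of $\cru_D(a,b)$ forms of rank one.

The symmetric form $\beta_{aa}$ does not depend on the starting point at $a$, since moving that point changes $\omega_a$ by an additive matrix. Let $I$ be the first $q+1$ black vertices in $<_a$, and let $I'$ be the last $p$. Subtracting the column sums over $I'$, we get
\begin{equation}\label{eq:twin}
\beta_{aa}(f,g)=\sum_{i<_ak}\theta_{f,g}(i,k)
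=\sum_{\substack{i,k\in I\\ i<_ak}}\theta_{f,g}(i,k)-\sum_{\substack{i,k\in I'\\ k<_ai}}\theta_{f,g}(i,k).
\end{equation}
The last expression involves $d$ pairs $(i,k)$. By Lemma~\ref{lem:chain}, the values at these pairs form a coordinate system on $W$, and so do the values at the reversed pairs. Therefore $\beta_{aa}$ is nondegenerate.

\section{Equality in the subspace inequality.}\label{sec:eq}

Let $E$ be a real vector space of dimension $2d$. Suppose that for each white vertex $a$ we have $E=L_a\oplus M_a$ with $\dim L_a=\dim M_a=d$. It is proved in~\cite[Section 2]{oai} that
\begin{equation}\label{eq:sub}
h:=\sum_{a,b}\dim(L_a\cap M_b)\le 2d\floor{n^2/4}.
\end{equation}
For a set $S$ of white vertices, put $E_S=\bigcap_{a\in S}L_a\cap\bigcap_{b\notin S}M_b$.

\begin{proposition}\label{pro:eq}
If equality holds in~\eqref{eq:sub}, then $E$ is the direct sum of the spaces $E_S$ with $S$ balanced.
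\end{proposition}

The proof is elementary. It was suggested by the fact that Ulrich bundles on a smooth quadric surface split into line bundles (see~\cite{beauville}).

\begin{proof}
Let $\Pi_a$ be the projection onto $L_a$ along $M_a$. It suffices to show that these projections commute. For then $E=\bigoplus_SE_S$ and $h=\sum_S|S|\,|\oS|\dim E_S$, so only balanced sets can contribute.

Choose distinct reals $y_a$ and put $\pi(y)=\prod_a(y-y_a)$. Let $\KK$ be the $\RR[y,z]$-module of $E$-valued polynomials $F(y,z)$ such that
\[
F(y_a,z)\in L_a\quad\text{and}\quad F(y,y_a)\in M_a\qquad\text{for all }a,\ y,\ z.
\]

\smallskip\noindent{\sc Step 1.} \emph{No nonzero element of $\KK$ has total degree less than $n$.}

If $F\in\KK$, then $F(y_a,y_a)\in L_a\cap M_a=0$, so $\pi(y)$ divides $F(y,y)$. If $F(y,y)=0$, then $F/(y-z)$ is again in $\KK$. The claim follows by induction on the degree. It also follows that if $F\in\KK$ has total degree at most $n$, then $F(y,y)=\pi(y)\lambda(F)$ with $\lambda(F)\in E$, and the linear map $\lambda$ is injective.

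\smallskip\noindent{\sc Step 2.} \emph{The map $\lambda$ is onto.}

Let $\{\alpha,\gamma\}=\{\floor{n/2},\ceil{n/2}\}$. Let $\KK_{\alpha,\gamma}$ consist of the elements of $\KK$ of degree at most $\alpha$ in $y$ and at most $\gamma$ in $z$. It is cut out of a space of dimension $2d(\alpha+1)(\gamma+1)$ by two families of linear conditions: $nd(\gamma+1)$ from the spaces $L_a$, and $nd(\alpha+1)$ from the spaces $M_b$.

If $\varphi_{ab}\in L_a^\perp\cap M_b^\perp\subseteq E^*$, then the condition $\varphi_{ab}(F(y_a,y_b))=0$ is a combination of conditions from either family. So each array $(\varphi_{ab})$ gives a linear relation among the conditions. The arrays form a space of dimension $h$, because $\dim(L_a^\perp\cap M_b^\perp)=\dim(L_a\cap M_b)$.

Suppose that an array gives the trivial relation. Then $\sum_b\varphi_{ab}y_b^t=0$ for all $a$ and $t\le\gamma$, and $\sum_a\varphi_{ab}y_a^t=0$ for all $b$ and $t\le\alpha$. Let $G$ be the $E^*$-valued polynomial of degree less than $n$ in each variable with $G(y_a,y_b)=\pi'(y_a)\pi'(y_b)\varphi_{ab}$. By Lagrange interpolation, $G$ has degree at most $n-2-\alpha$ in $y$ and at most $n-2-\gamma$ in $z$. Also $G(y_a,z)\in L_a^\perp$ and $G(y,y_b)\in M_b^\perp$. Step 1, applied to $E^*=L_a^\perp\oplus M_a^\perp$, gives $G=0$.

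Thus there are $h$ independent relations, and
\[
\dim\KK_{\alpha,\gamma}\ge2d(\alpha+1)(\gamma+1)-nd(n+2)+h=d\bigl(4\floor{n^2/4}-n^2+2\bigr).
\]
This is $2d$ for even $n$ and $d$ for odd $n$. Put $s=\floor{n/2}$. For even $n$, let $E_1=\lambda(\KK_{s,s})=E$ and $E_2=0$. For odd $n$, let $E_1=\lambda(\KK_{s,s+1})$ and $E_2=\lambda(\KK_{s+1,s})$; these meet in $0$ by Step 1. In both cases $E=E_1\oplus E_2$. We write $(\alpha_\nu,\gamma_\nu)$ for the bidegree associated with $E_\nu$.

\smallskip\noindent{\sc Step 3.} \emph{A basis of $\KK$.}

Inverting $\lambda$, we obtain an $\operatorname{End}(E)$-valued polynomial $\Phi(y,z)$ such that $\Phi e\in\KK$ for all $e\in E$ and $\Phi(y,y)=\pi(y)\,\mathrm{id}$. For $e\in E_\nu$, the polynomial $\Phi e$ lies in $\KK_{\alpha_\nu,\gamma_\nu}$, and its coefficient of $y^{\alpha_\nu}z^{\gamma_\nu}$ is $e$.

Every $F\in\KK$ equals $\Phi G$ for some $E$-valued polynomial $G$. To see this, subtract $\Phi(y,z)F(y,y)/\pi(y)$ from $F$, divide by $y-z$, and use induction on the total degree.

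Let $e$ run over a basis adapted to $E_1\oplus E_2$. The leading coefficients in $y$ of the polynomials $\Phi e$ are independent over $\RR[z]$, since their own leading coefficients in $z$ are the vectors $e$. Writing $G=G_1+G_2$ according to $E_1\oplus E_2$, we deduce that
\begin{equation}\label{eq:deg}
\deg_y(\Phi G)=\max_\nu(\alpha_\nu+\deg_yG_\nu),
\end{equation}
where $\deg0=-\infty$. The analogous formula holds for $z$.

\smallskip\noindent{\sc Step 4.} \emph{The projections commute.}

Fix $t\in\RR$ and $e\in E_\nu$. The polynomial $\pi(z)\Phi(y,t)e$ lies in $\KK$, so it equals $\Phi G$ for some $G$. Setting $y=z$ gives $G(z,z)=\Phi(z,t)e$. If $\nu=1$, then~\eqref{eq:deg} forces $G_2=0$. Hence all values of $\Phi$ preserve $E_1$. The same argument with $\pi(y)\Phi(t,z)e$ shows that they preserve $E_2$.

Since $\det\Phi\ne0$, it follows that $G$ takes values in $E_\nu$, for either $\nu$. Now~\eqref{eq:deg} shows that $G$ does not depend on $y$. Thus $\pi(z)\Phi(y,t)=\Phi(y,z)\Phi(z,t)$. Symmetrically, $\pi(y)\Phi(t,z)=\Phi(y,z)\Phi(t,y)$. After renaming the variables, these identities read
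\[
\Phi(y,t)\Phi(t,z)=\pi(t)\Phi(y,z)=\Phi(t,z)\Phi(y,t).
\]
Fix $t$ with $\pi(t)\ne0$. Each $\Phi(y,t)$ commutes with each $\Phi(t,z)$. Moreover, $\Phi(z,t)$ is a scalar multiple of $\Phi(t,z)^{-1}$ whenever $\pi(z)\ne0$. So all these operators commute, and hence so do all the coefficients of $\Phi$.

Finally, $\partial_z\Phi(y_a,y_a)$ maps $E$ into $L_a$, and $\partial_y\Phi(y_a,y_a)$ maps $E$ into $M_a$. Their sum is $\pi'(y_a)\,\mathrm{id}$. Therefore $\Pi_a=\partial_z\Phi(y_a,y_a)/\pi'(y_a)$, and the $\Pi_a$ commute.
\end{proof}

\section{Properties of optimal drawings. I. The splitting of $W$.}\label{sec:split}

In what follows $S$ and $S'$ always denote balanced sets. We write $i\to_Sk$, or simply $i\to k$, if $ia$ crosses $kb$ for some $a\in S$ and $b\in\oS$. Put
\[
W_S=\{f\in W: f(i,k)=0\text{ whenever }i\to_Sk\}.
\]

\begin{proposition}\label{pro:split}
Let $a$ and $b$ be distinct white vertices.
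\begin{enumerate}
\item[(a)] $W=\bigoplus_{S\ni a}W_S=\bigoplus_{S\not\ni a}W_S$.
\item[(b)] $\cru_D(a,b)=\sum_{a,b\in S}\dim W_S=\sum_{a,b\notin S}\dim W_S$.
\item[(c)] The first sum in {\rm(a)} is orthogonal with respect to $\beta_{aa}$.
\item[(d)] If $a\in S$ and $b\notin S$, then $\beta_{aa}=-\beta_{bb}$ on $W_S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a white vertex $a_0$. In $E=W\oplus W^*$, let $L_a$ be the graph of $f\mapsto\beta_{aa_0}(f,\cdot)$, and let $M_b$ be the graph of $f\mapsto(\beta_{a_0a_0}-\beta_{a_0b})(f,\cdot)$. By~\eqref{eq:beta}, the difference of these two maps is $f\mapsto\beta_{ab}(f,\cdot)$. So $\dim(L_a\cap M_b)=d-\rank\beta_{ab}$. In particular $E=L_a\oplus M_a$, and
\[
h\ge\sum_{a\ne b}\bigl(d-\cru_D(a,b)\bigr)=n(n-1)d-2Z(m,n)=2d\floor{n^2/4}.
\]
By~\eqref{eq:sub}, equality holds. Hence Proposition~\ref{pro:eq} applies, and $\rank\beta_{ab}=\cru_D(a,b)$ for all $a\ne b$.

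Thus $\beta_{ab}$ is a sum of exactly $\rank\beta_{ab}$ forms of rank one. It follows that $\beta_{ab}(f,\cdot)=0$ if and only if $f(i,k)=0$ whenever $ia$ crosses $kb$. So the projection $E\to W$ maps $E_S$ isomorphically onto $W_S$. This projection is bijective on $L_a=\bigoplus_{S\ni a}E_S$ and on $M_a=\bigoplus_{S\not\ni a}E_S$, which gives (a). Part (b) follows from (a) and
\[
d-\cru_D(a,b)=\dim(L_a\cap M_b)=\sum_{a\in S,\ b\notin S}\dim W_S .
\]

For (c), let $f\in W_S$ and $g\in W_{S'}$, where $S\neq S'$ and both sets contain $a$. By symmetry we may take $b\in S'\setminus S$. Choose $b'\notin S'$. By~\eqref{eq:beta},
\[
\beta_{aa}(g,f)=\beta_{ab}(f,g)+\beta_{ab'}(g,f)-\beta_{bb'}(g,f)=0 .
\]
For (d), if $f,g\in W_S$ then $(\beta_{aa}+\beta_{bb})(f,g)=\beta_{ab}(f,g)+\beta_{ab}(g,f)=0$.
\end{proof}

For the rest of this section let $m=2r+1$ be odd, so that $p=q=r$. The map $f\mapsto\tilde f(x,x'):=f(x',x)$ takes $W_S$ onto $W_{\oS}$. It preserves each $\beta_{aa}$, because $\theta_{\tilde f,\tilde g}=\theta_{g,f}$.

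By Proposition~\ref{pro:split}, the forms $\beta_{aa}$ with $a\in S$ restrict to one and the same nondegenerate form on $W_S$. Choose one set $S$ from each pair $\{S,\oS\}$, and choose any orthogonal basis of each chosen $W_S$. This gives $d$ polynomials $f_1,\dots,f_d$, where $f_t\in W_{S_t}$. Put $\varepsilon_t(a)=1$ if $a\in S_t$ and $\varepsilon_t(a)=-1$ otherwise. Define antisymmetric matrices
\[
\zeta_t=\theta_{f_t,f_t}/\beta_{aa}(f_t,f_t)\qquad(a\in S_t).
\]
For $i\ne k$, let $\tau_a(i,k)=1$ if $k$ is among the $r$ vertices that follow $i$ in the rotation of $a$, and let $\tau_a(i,k)=-1$ otherwise.

\begin{proposition}\label{pro:carousel}
For odd $m$, all white vertices $a,b$, and all $i\ne k$,
\begin{equation}\label{eq:car}
\tau_a(i,k)=\sum_{t=1}^d\varepsilon_t(a)\zeta_t(i,k),\qquad\text{and}\qquad \sum_{u<_bv}\zeta_t(u,v)=\varepsilon_t(b).
\end{equation}
Consequently, if $a\neq b$, then
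\begin{equation}\label{eq:formula}
\cru_D(a,b)=\frac12\Bigl(r^2+\sum_{u<_bv}\tau_a(u,v)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
The second identity in~\eqref{eq:car} follows from~\eqref{eq:twin} and Proposition~\ref{pro:split}(d).

For the first, antisymmetry allows us to assume $\tau_a(i,k)=1$. Start the rotation of $a$ at $i$, so that $(i,k)$ is one of the $d$ pairs in~\eqref{eq:twin}. Let $g\in W$ be $1$ at this pair and $0$ at the other $d-1$. Then $\beta_{aa}(g,e)=\kappa_{ik}e(k,i)$ for all $e\in W$. Let $e_t=f_t$ if $a\in S_t$, and $e_t=\tilde f_t$ otherwise. The $e_t$ form a $\beta_{aa}$-orthogonal basis of $W$. Expanding $g$ in this basis gives
\[
1=g(i,k)=\sum_t\frac{\kappa_{ik}\,e_t(k,i)\,e_t(i,k)}{\beta_{aa}(e_t,e_t)}=\sum_t\varepsilon_t(a)\zeta_t(i,k).
\]

By~\eqref{eq:car}, the sum in~\eqref{eq:formula} equals $\sum_t\varepsilon_t(a)\varepsilon_t(b)$. By Proposition~\ref{pro:split}(b), this is $2\cru_D(a,b)-d$.
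\end{proof}

\section{Properties of optimal drawings. II. A partial order.}\label{sec:order}

Now $m$ is again arbitrary. For $0\ne f\in W$, let $V(f)$ be the set of black vertices $i$ such that neither row $i$ nor column $i$ of $f$ is the zero polynomial.

\begin{lemma}\label{lem:V}
Let $0\ne f\in W_S$ and $i,k\in V(f)$, possibly with $i=k$. Then the matrix $(J(ia,kb))_{a\in S,\,b\in\oS}$ is additive. In particular, $S$ is an interval in the rotation of every vertex of $V(f)$.
\end{lemma}

\begin{proof}
Fix $a,a'\in S$ and $b,b'\in\oS$. Write the matrix in Lemma~\ref{lem:add}(a) as $\xi_u+\eta_v$. We must show that it vanishes on $V(f)\times V(f)$. If $u\ne v$ and $f(u,v)\ne0$, then $u\not\to v$, so $\xi_u+\eta_v=0$.

A nonzero row of $f$ has at most $q-1$ roots. So it is nonzero in at least $p+1>m/2$ positions off the diagonal. Any two nonzero rows therefore share such a position, and $\xi$ takes a single value $\xi^*$ on the nonzero rows. Every nonzero column $v$ has a nonzero entry off the diagonal, so $\eta_v=-\xi^*$. This proves additivity.

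If $a,b,a',b'$ alternated in the rotation of $i$, we would have
\[
\omega_i(a,b)-\omega_i(a',b)-\omega_i(a,b')+\omega_i(a',b')=\pm2 ,
\]
contrary to additivity for $k=i$. So $S$ is an interval.
\end{proof}

\begin{lemma}\label{lem:half}
For any two black vertices $i\neq k$ there is a balanced set $S'$ that is an interval in the rotations of both, with the following property. If $ia$ crosses $kb$, then $a$ and $b$ lie in the same one of the intervals $S'$, $\overline{S'}$. Moreover, both at $i$ and at $k$, the vertex $a$ precedes $b$ in that interval if and only if $J(ia,kb)=1$.
\end{lemma}

\begin{proof}
If $m$ is even, delete a black vertex other than $i$ and $k$. So we may assume that $m$ is odd. By~\eqref{eq:car}, some $\zeta_t(i,k)$ is nonzero, that is, $f_t(i,k)f_t(k,i)\ne0$. Put $S'=S_t$. Then $i\not\to_{S'}k$ and $k\not\to_{S'}i$. Also $i,k\in V(f_t)$, so $S'$ is an interval at $i$ and at $k$ by Lemma~\ref{lem:V}.

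Start both rotations with $S'$. By Lemma~\ref{lem:add}(b), the matrix
\[
N(a,b)=\tfrac12\omega_i(a,b)+\tfrac12\omega_k(a,b)-J(ia,kb)-J(ka,ib)
\]
is additive. Its diagonal is zero, so $N(a,b)=\xi_a-\xi_b$. It equals $1$ on $S'\times\overline{S'}$, so $\xi$ is constant on $S'$ and on $\overline{S'}$. Hence $N(a,b)=0$ when $a$ and $b$ lie in the same interval. A good drawing of a $4$-cycle has at most one crossing. So if $ia$ crosses $kb$, then $J(ka,ib)=0$, and therefore $J(ia,kb)=\omega_i(a,b)=\omega_k(a,b)$.
\end{proof}

\begin{proposition}\label{pro:order}
If $0\ne f\in W_S$, then $\to_S$ is a strict partial order on $V(f)$.
\end{proposition}

\begin{proof}
We use only the conclusions of Lemmas~\ref{lem:V} and~\ref{lem:half}. These are unchanged if $S$ and $\oS$ are exchanged, which reverses the relation. So we may assume $|S|\le|\oS|$. We write $[\,\cdot\,]$ for the indicator of a statement.

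\smallskip\noindent{\bf Claim.} \emph{Let $i,k\in V(f)$ and $i\to k$. Then $k\not\to i$. Moreover, there is a nonempty proper subset $\Lambda_{ik}$ of $\oS$ that is an initial segment of the interval $\oS$ both at $i$ and at $k$, such that for each $a\in S$ the number $J(ia,kb)-[b\in\Lambda_{ik}]$ does not depend on $b\in\oS$.}
\smallskip

Take $S'$ from Lemma~\ref{lem:half}. Since $i\to k$, it is neither $S$ nor $\oS$. As $|\oS|=\ceil{n/2}$, the sets $\Lambda=\oS\cap S'$ and $\Lambda'=\oS\setminus S'$ are both nonempty.

By Lemma~\ref{lem:V} we can write $J(ia,kb)=\xi_a+\eta_b$ on $S\times\oS$. This vanishes when $S'$ separates $a$ from $b$. If $S\not\subseteq S'$, it follows that $\eta$ is constant on $\Lambda$. If $S\subseteq S'$, then $|\Lambda|=1$ and the same is trivially true. Likewise $\eta$ is constant on $\Lambda'$. Hence
\[
J(ia,kb)=c\,\bigl([b\in\Lambda]-[a\notin S']\bigr)\qquad(a\in S,\ b\in\oS),
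\]
where $c=\pm1$ because $i\to k$. Replacing $S'$ by its complement if necessary, we may assume $c=1$.

So $ia$ crosses $kb$ whenever $a\in S$ and $b\in\oS$ are not separated by $S'$. For these pairs $ka$ cannot also cross $ib$, and for the other pairs it does not by Lemma~\ref{lem:half}. Thus $k\not\to i$.

Now apply Lemma~\ref{lem:half} at either $i$ or $k$. If $S$ meets $S'$, then the interval $S'$ consists of $S\cap S'$ followed by $\Lambda$, so $\Lambda$ is an initial segment of $\oS$. Otherwise the interval $\overline{S'}$ consists of $\Lambda'$ followed by $S$, so $\Lambda'$ is a final segment of $\oS$. In both cases $\Lambda_{ik}=\Lambda$ proves the Claim.

\smallskip
It remains to prove transitivity. Let $i\to j\to k$ in $V(f)$. By the Claim, $i\ne k$, $j\not\to i$ and $k\not\to j$. Suppose that $i\not\to k$. Then, on $S\times\oS$, the matrix $\Gamma$ of the triple $\{i,j,k\}$ is
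\[
\Gamma(a,b)=J(ia,jb)+J(ja,kb)+J(ka,ib).
\]
Fix $a\in S$, and let $b$ and $b'$ be the first and last elements of $\oS$ at $j$. Both $\Lambda_{ij}$ and $\Lambda_{jk}$ contain $b$ and not $b'$. So each of the first two terms drops by $1$ when $b$ is replaced by $b'$.

Since $\Lambda_{ij}$ is also an initial segment at $i$, the vertex $b$ precedes $b'$ in $\oS$ at $i$. So the third term does not increase: this follows from the Claim if $k\to i$, and the term is zero otherwise. Hence $\Gamma(a,b)-\Gamma(a,b')\ge2$. But by~\eqref{eq:Gamma} this difference is at most $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}.}\label{sec:pf1}

If a drawing admits a list as in the theorem, then by~\eqref{eq:bal} it has $\frac12\cdot2d\cdot Z(m,n)/d=Z(m,n)$ crossings, and so it is optimal.

Conversely, let $D$ be optimal. We claim that whenever $W_S\ne0$ there is a triple $T_S$ whose classes are $S$ and $\oS$. Take $0\ne f\in W_S$, and let $R$ and $R'$ index its zero rows and zero columns. Then
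\[
f=\prod_{i\in R}(x-x_i)\prod_{k\in R'}(x'-x_k)\cdot g ,
\]
where $g\ne0$ has degree less than $p'=p-|R|$ in $x$ and less than $q'=q-|R'|$ in $x'$. We have $|V(f)|\ge p'+q'+1$, and $g(i,k)=0$ whenever $i\to k$ in $V(f)$.

By Proposition~\ref{pro:order}, $V(f)$ is partially ordered by $\to$. By Lemma~\ref{lem:chain}, it cannot be partitioned into two chains. Dilworth's theorem~\cite{dilworth} therefore provides an antichain $T_S$ of size three. No edge from $T_S$ to $S$ crosses an edge from $T_S$ to $\oS$. By~\eqref{eq:Gamma}, every vertex of $S$ disagrees on $T_S$ with every vertex of $\oS$. This proves the claim.

List each $T_S$ exactly $\dim W_S$ times. By Proposition~\ref{pro:split}(a), the list has $2d$ entries. By Proposition~\ref{pro:split}(b), two white vertices $a,b$ agree on exactly $2\cru_D(a,b)$ of them. If $m$ is odd, then $\dim W_{\oS}=\dim W_S$, and we may take $T_{\oS}=T_S$. \qed

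\section{Proof of Theorem~\ref{thm:five}.}\label{sec:pf2}

\begin{lemma}\label{lem:poles}
In every optimal drawing of $K_{5,n}$, some two black vertices are adjacent in the rotation of no white vertex.
\end{lemma}

\begin{proof}
Call four black vertices \emph{rigid} if all white vertices induce the same cyclic order on them, up to reversal. Two opposite vertices of a rigid set are never adjacent, so we may assume that there is no rigid set. By~\eqref{eq:Gamma}, for every $S$, any four black vertices then include a pair $i\to_Sk$.

Here $p=q=2$. We show that each nonzero $W_S$ has an orthogonal basis of polynomials $(x-x_u)(x'-x_v)$ with $u\ne v$.

\smallskip\noindent{\sc Case 1.} \emph{Some row or column vanishes for all $f\in W_S$.}

By symmetry, let it be row $u$. There is a pair $i\to v$ with $i,v\ne u$. So $W_S$ is spanned by $(x-x_u)(x'-x_v)$.

\smallskip\noindent{\sc Case 2.} \emph{No row or column vanishes for all $f\in W_S$.}

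Then $V(f)$ contains all five black vertices for a generic $f\in W_S$. Rows and columns have degree at most one, so each black vertex has at most one successor and at most one predecessor under $\to$. By Proposition~\ref{pro:order}, the related pairs are disjoint. There are at least two of them, so we may assume that they are $0\to1$ and $2\to3$. Then $W_S$ has the basis
\[
g=(x-x_0)(x'-x_3),\qquad g'=(x-x_2)(x'-x_1).
\]

Let $a\in S$, and read its rotation starting at $4$. By~\eqref{eq:Gamma}, each triple $\{4,i,k\}$ with $i\in\{0,1\}$ and $k\in\{2,3\}$ has classes $S$ and $\oS$. If a vertex of one related pair lay between the two vertices of the other, then these three vertices and $4$ would be rigid. So the rotation of $a$ can be written as one pair, then $4$, then the other pair.

Now $\theta_{g,g'}(i,k)\ne0$ only if $i\in\{2,3,4\}$, $k\in\{0,1,4\}$ and $i\ne k$. With the starting point just chosen, $\omega_a$ is constant on these positions. The entries of $\theta_{g,g'}$ add up to zero, so $\beta_{aa}(g,g')=0$.

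\smallskip
Use these bases in Proposition~\ref{pro:carousel}. If $f_t=(x-x_u)(x'-x_v)$, then $\zeta_t$ is supported on the triple $T_t$ that avoids $u$ and $v$. It is antisymmetric and its rows add up to zero. By the second identity in~\eqref{eq:car}, $\varepsilon_t(a)\zeta_t$ is therefore the signed incidence matrix of the triangle $T_t$, directed as in the rotation of $a$.

Since $\tau_a(i,k)=\pm1$, the first identity in~\eqref{eq:car} shows that each of the ten pairs of black vertices lies in an odd number of $T_1,\dots,T_4$. There are twelve incidences. So one pair $\{i,k\}$ lies in three of these triples, and every other pair lies in one. The three triples are thus all the triples that contain $i$ and $k$. If $i$ and $k$ were adjacent at some $a$, the three triangles would traverse $ik$ in the same direction, giving $\tau_a(i,k)=\pm3$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
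A multiset that satisfies (i) and (ii) is realized by an optimal bipyramid drawing, by Proposition~\ref{pro:bip} and~\eqref{eq:bal}.

Conversely, let $D$ be optimal. By Lemma~\ref{lem:poles} some pair satisfies (i). Take any such pair and label it $\{3,4\}$. Let $D'$ be a bipyramid drawing in which each white vertex has the same rotation as in $D$.

The bipyramid drawing with two white vertices in each of the twelve regions is optimal. Applying~\eqref{eq:formula} to it, we see that the right side of~\eqref{eq:formula} equals the count in Proposition~\ref{pro:bip} for any two of the twelve rotations. Applying~\eqref{eq:formula} to $D$, we get $\cru_D(a,b)=\cru_{D'}(a,b)$ for all $a\ne b$. So $D'$ is optimal, and (ii) follows from~\eqref{eq:bal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:anti}.}\label{sec:pf3}

Only the case $m=6$ needs a further argument.

\begin{proposition}\label{pro:six}
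Let $n$ be even and let $D$ be an antipodal-free optimal drawing of $K_{6,n}$. Then $D-u$ is antipodal-free for every black vertex $u$.
\end{proposition}

\begin{proof}
Let $\HH$ be the set of unbalanced triples of $D$, and let $\HH-u$ consist of those that avoid $u$. Write $X*Y*U$ for the set of triples with one vertex from each of $X$, $Y$, $U$.

Each $D-u$ is optimal. With the labels of Corollary~\ref{cor:five} we have $\mu^-=-\mu^+$. It follows that the classes of $\{3,j+1,j+2\}$ differ in size by $2|\mu_j^+|$, and so do those of $\{4,j+1,j+2\}$. The other four triples are balanced. Since $\sum_j\mu_j^+=0$, one of the following holds.
\begin{itemize}
\item[(O)] $\HH-u$ is empty, and all net multiplicities in $D-u$ are zero.
\item[(A)] $\HH-u=\{v\}*X*Y$ with $|X|=|Y|=2$. The rotations with nonzero net multiplicity in $D-u$ are those in which $X$ and $Y$ alternate. The only pairs that are adjacent in none of these rotations are $X$ and $Y$.
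\item[(B)] $\HH-u$ consists of the six triples formed by one of $3,4$ and two of $0,1,2$.
\end{itemize}
In no case does a pair lie in three triples of $\HH-u$.

Suppose that (B) holds for $u$. Then $\HH-3$ contains three triples on four vertices, namely $401$, $402$ and $412$. So it is also of type (B), with $u$ in the role of $3$. But then $\HH-0$ contains $312$, $412$ and $u12$, which is impossible. So (B) never occurs.

Suppose that (A) holds for $u$, with $X=\{i,i'\}$ and $Y=\{k,k'\}$. Then $\HH-i$ is of type (A), and its triples that avoid $u$ are $vi'k$ and $vi'k'$. So it is either $\{i'\}*\{u,v\}*Y$ or $\{v\}*\{u,i'\}*Y$. The second set contains $uvk$, which belongs to neither of the two corresponding possibilities for $\HH-k'$. Hence the first alternative holds, and similarly for $i'$, $k$ and $k'$. Every triple avoids a vertex of $X\cup Y$. We conclude that $\HH$ is either empty or of the form $X*Y*U$ for three disjoint pairs $X,Y,U$.

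For each black vertex $j$, Lemma~\ref{lem:poles} gives a pair $e_j$ that is adjacent in no rotation of $D-j$, and hence in no rotation of $D$. We claim that the two vertices of $e_j$ are opposite in the rotation of every white vertex of $D$.

Suppose not. Then at some $a$ they enclose a single vertex $u$, and so they are adjacent in the rotation $\rho$ of $a$ in $D-u$. If some $b$ had the reverse of $\rho$ in $D-u$, then $e_j$ would also enclose $u$ at $b$ in $D$. The rotations of $a$ and $b$ in $D$ would then be reverse to each other, and $a,b$ would be antipodal by Theorem~\ref{thm:main}. So $\rho$ has nonzero net multiplicity in $D-u$.

It follows that $\HH=X*Y*U$, and (A) holds for every black vertex. By (A) for $j$, the pair $e_j$ is one of $X,Y,U$. It does not contain $u$, so by (A) for $u$ it is not adjacent in $\rho$. This contradiction proves the claim.

Taking $j'\in e_j$, we obtain a second pair $e_{j'}\ne e_j$ that is always opposite. The remaining two vertices are then always opposite as well. So each rotation in $D$ can be recovered from the corresponding rotation in $D-u$, by inserting $u$ opposite its partner. Reverse rotations in $D-u$ would therefore give reverse rotations in $D$, and there are none.
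\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
By Proposition~\ref{pro:free}, antipodal-free optimal drawings exist in all cases not listed in the theorem. Let $D$ be an optimal drawing in one of the listed cases.

If $n=2$, then $D$ has no crossings. If $m=3$, then the only triple is balanced by Theorem~\ref{thm:main}, and two vertices from different classes are antipodal.

If $m=4$, then each $D-u$ is optimal, so all four triples are balanced. Encode each rotation by the vector in $\{\pm1\}^4$ of its cyclic orders on the four triples. The sum of these $n$ vectors has squared length at most $4$. Two rotations that are neither equal nor reverse agree on exactly two triples, so their vectors are orthogonal. If no two rotations were reverse, the sum would have squared length at least $4n>4$. So $D$ has antipodal vertices.

Finally, let $m\in\{5,6\}$ and let $n$ be even. If $D$ is antipodal-free, then $4\mid n$. This is Corollary~\ref{cor:five} for $m=5$, and it follows from that corollary and Proposition~\ref{pro:six} for $m=6$.
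\end{proof}

\begin{thebibliography}{99}

\bibitem{balogh} J.~Balogh, N.~Layman, B.~Lidick\'y, F.~Pfender, G.~Salazar, S.~Spiro and J.~Volec, \emph{Crossing numbers of complete bipartite graphs}, arXiv:2610.25204 (2026).

\bibitem{beauville} A.~Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. \textbf{4} (2018), 26--36.

\bibitem{bmw} M.~Bonamy, B.~Mohar and A.~Wesolek, \emph{Limiting crossing numbers for geodesic drawings on the sphere}, arXiv:2008.10459 (2020).

\bibitem{dilworth} R.~P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. \textbf{51} (1950), 161--166.

\bibitem{guy} R.~K. Guy, \emph{The decline and fall of Zarankiewicz's theorem}, in Proof Techniques in Graph Theory, Academic Press, New York, 1969, 63--69.

\bibitem{hms} C.~Hern\'andez-V\'elez, C.~Medina and G.~Salazar, \emph{The optimal drawings of $K_{5,n}$}, Electron. J. Combin. \textbf{21}(4) (2014), Paper 4.1; arXiv:1210.1988.

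\bibitem{kleitman} D.~J. Kleitman, \emph{The crossing number of $K_{5,n}$}, J. Combin. Theory \textbf{9} (1970), 315--323.

\bibitem{mohar} B.~Mohar, \emph{On a conjecture by Anthony Hill}, arXiv:2009.03418 (2020).

\bibitem{oai} OpenAI, \emph{The crossing number of complete bipartite graphs}, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{ss} M.~Schaefer and D.~\v{S}tefankovi\v{c}, \emph{Crossing numbers of complete graphs: the independent odd crossing number}, arXiv:2611.21516 (2026).

\bibitem{tutte} W.~T. Tutte, \emph{Toward a theory of crossing numbers}, J. Combin. Theory \textbf{8} (1970), 45--53.

\bibitem{woodall} D.~R. Woodall, \emph{Cyclic-order graphs and Zarankiewicz's crossing-number conjecture}, J. Graph Theory \textbf{17} (1993), 657--671.

\bibitem{zar} K.~Zarankiewicz, \emph{On a problem of P. Tur\'an concerning graphs}, Fund. Math. \textbf{41} (1954), 137--145.

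\end{thebibliography}

\end{document}
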